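\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{eg}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\scri}{\mathscr{I}^+}
\newcommand{\dd}{\partial}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Regular shear-free congruences]{Regular shear-free congruences and complex worldlines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
This paper settles Newman's question whether the regular shear-free null
congruences of Minkowski space all come from complex worldlines. First, it
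proves that a real-analytic congruence which is regular near one good cut of
null infinity is generated by a holomorphic curve in complex Minkowski space.
Second, it removes the assumption of analyticity: a smooth congruence which
is regular on all of null infinity is generated by a continuous worldline,
made up of real points and of holomorphic curves with their boundary values.
Examples show that the first result fails for smooth congruences, and for
general Bondi shear.
\end{abstract}
\maketitle

\section{Introduction}

A congruence of null geodesics in Minkowski space is {\em regular} if it has
exactly one ray ending at each point of future null infinity
$\scri=\R\times S^2$, and this ray depends smoothly on the point. The
congruences of the Coulomb, Li\'enard--Wiechert and Kerr fields are of this
kind. A regular congruence is described by a smooth function
$L(u,\zeta,\bar\zeta)$ of spin weight one, and it is {\em shear-free} when
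$$\eth L+L\,\dd_uL=0.$$
By the Kerr theorem \cite{Penrose}, the local analytic solutions correspond to
complex surfaces in projective twistor space. They depend on a holomorphic
function of two variables.

Newman \cite{Newman} constructed regular solutions from functions of one
variable. A holomorphic curve $\xi^a(\tau)$ in complex Minkowski space, called
a {\em complex worldline}, gives a solution in the parametric form
\begin{equation}\label{newman}
u=\xi^a(\tau)\,l_a(\zeta,\bar\zeta),\qquad L=\xi^a(\tau)\,m_a(\zeta,\bar\zeta),
\end{equation}
where $l,m$ belong to the standard null tetrad over the sphere. In the
introduction to that paper he says of the regular rotating congruences that
``it is not known if we have found all of them.'' (There regularity is
described as spatial boundedness of the caustics. The definition above is the
later one of \cite{KNS}; Lemma \ref{tube} relates the two.)

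Subsequent accounts \cite{KNS,AN,ANK} state that \eqref{newman} gives every
regular solution, and this statement underlies the theory of the complex
centers of mass and charge. Its derivation is formal, as is said in \cite{AN}.
One takes $L$ to be analytic and assumes that there is a potential $\tau$, with
$\eth\tau+L\dd_u\tau=0$, which can be inverted to give $u$ as a regular
function on the whole sphere for fixed $\tau$. In twistor terms this assumes a
family of compact curves in the continuation of the Kerr surface, and the
existence of these curves is the point at issue. The same derivation applies
word for word in the presence of Bondi shear, where its conclusion can be false
(Example \ref{curved}). Analyticity is a real restriction as well. Smooth
shear-free congruences correspond to CR submanifolds of twistor space, and
Holland and Sparling \cite{HS} showed that a rotating one bounds a complex
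surface which may exist on one side only. Other non-analytic examples are
given by Baird and Eastwood \cite{BE}.

This paper answers the question in both categories. First, we prove that a
real-analytic solution on $I\times S^2$, for any interval $I$, has the form
\eqref{newman} (Theorem \ref{analytic}). No smallness is assumed.

Second, we treat arbitrary smooth solutions on $\scri$ (Theorem \ref{smooth}).
Each is generated by a continuous map $X$ from $\scri$ to complex Minkowski
space. On a closed set, which is a union of cuts by light cones, $X$ gives the
real vertices of the cones. On each component of the complement, $X$ takes its
values in the closure of a complex worldline. It follows that a regular
congruence is real-analytic on a dense open subset of the set where it rotates.
It need not be analytic on all of that set (Example \ref{nonanalytic}), and a
smooth solution on a bounded interval $I$ need not come from a worldline at all
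(Example \ref{slab}).

The main step is to find lines in the twistor surface (Section \ref{lines}).
Over each round circle in $S^2$ we place a loop in the surface, and ask whether
the loop bounds a holomorphic disc. This imposes infinitely many moment
conditions. Their greatest common divisor, however, is a section of a single
line bundle on the space of circles. Small circles identify that bundle with
$TS^2$, so the section has a zero among the circles of each radius. As the
discs exhaust the sphere they converge to a line. Topological arguments about
moments on families of curves occur in Agranovsky \cite{Agranovsky}. The
conclusion is akin to theorems of Chirka \cite{Chirka} and of Ivashkovich and
Shevchishin \cite{IS}, which continue functions from a $2$-sphere to rational
curves. Those theorems need an ambient complex surface in which to move the
sphere, and none is given here.

\section{Regular congruences and twistor space}

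Minkowski space $\MM$ is the space of Hermitian $2\times2$ matrices, with
quadratic form $\det$, and $\MM_\C$ is the space of all complex matrices
$X=(X_{jk})_{j,k=0,1}$. Put $\Im X=(X-X^*)/2i$ and
$|X|^2=\operatorname{tr}X^*X$. Let $E\subset\PP^3$ consist of the points
$[\omega,\pi]$ with $\omega,\pi\in\C^2$ and $\pi\ne0$. It is the total space of
$\OO(1)\oplus\OO(1)$ over $\PP^1$. Each $X\in\MM_\C$ defines a line
$$\ell_X=\{\omega=X\pi\}\subset E.$$
We call these lines {\em horizontal}. Any other line that meets $E$ does so in
a single fibre, and is called {\em vertical}. Set
$$u=\pi^*\omega/|\pi|^2,\qquad Q=\{\Im u=0\},\qquad E^\pm=\{\pm\Im u>0\}.$$
A point of $Q$ represents the null geodesic $\{x\in\MM:x\pi=\omega\}$, whose
endpoint on $\scri=\R\times\PP^1$ is $(u,[\pi])$.

Normalize $\pi=(1,\zeta)$, and put $P=1+|\zeta|^2$ and
$L=(\omega_1-\zeta\omega_0)/P$. Then $(u,\zeta,L)$ are real-analytic
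coordinates on $E$, holomorphic on each fibre, and
\begin{equation}\label{coords}
\omega_0=u-\bar\zeta L,\qquad \omega_1=\zeta u+L,\qquad
Pu=\omega_0+\bar\zeta\omega_1 .
\end{equation}
The group $SU(2)$ acts on $\omega$ and $\pi$ together and preserves $u$. We use
it to move any $a\in\PP^1$ to $\zeta=0$, and then speak of a {\em frame
centered at $a$}.

Write $u_X(\zeta)$ and $L_X(\zeta)$ for the values of $u$ and $L$ on $\ell_X$.
In this notation \eqref{newman} says that $\omega=\xi(\tau)\pi$. On $\ell_X$ we
have $\Im u=\pi^*(\Im X)\pi/|\pi|^2$. For $x\in\MM$ the line $\ell_x$ lies in
$Q$ and represents the light cone of $x$. The graph of $u_x$ is the
{\em good cut} with vertex $x$. The translation $\omega\mapsto\omega-x\pi$
carries it to the cut $u=0$.

\begin{definition}
A {\em band} is an open subset of $\scri$ which contains a good cut and meets
each generator in an interval. A {\em regular shear-free congruence} over a
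band $O$ is a smooth section $N$ of $Q\to\scri$ over $O$ whose coordinate
$L=L(u,\zeta)$ satisfies
\begin{equation}\label{sf}
\dd_{\bar\zeta}(PL)+L\,\dd_uL=0.
\end{equation}
\end{definition}

This is the equation of the introduction, with the names $\zeta$ and
$\bar\zeta$ interchanged. We identify $N$ with $O$. By \eqref{coords}, equation
\eqref{sf} holds exactly when $P\dd_{\bar\zeta}+L\dd_u$ annihilates $\omega_0$
and $\omega_1$. Equivalently, each tangent space $T_pN$ contains a complex line
$H_p$, so that $N$ is a CR submanifold of $E$ (compare \cite{HS,BE}). The
projective line tangent to $H_p$ at $p$ is horizontal. We denote it by
$\ell_{A(p)}$. The map $A:O\to\MM_\C$ is smooth, and at $\zeta=0$
\begin{equation}\label{A}
A=\begin{pmatrix}u&\bar L\\ L&u+L_\zeta+\bar LL_u\end{pmatrix},\qquad
\Im A=\diag(0,T).
\end{equation}
Up to sign, $T=\Im(L_\zeta+\bar LL_u)$ is the {\em rotation} of the congruence.

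The next lemma shows that the definition covers the congruences which issue
from a spatially bounded source.

\begin{lemma}\label{tube}
Suppose that a shear-free congruence is smooth outside the tube
$\{(t,\mathbf x):|\mathbf x|\le R\}$, where $R>0$, that its complex expansion
is nowhere zero there, and that all of its rays meet the tube. Then, after a
time reversal if necessary, it is regular over $\scri$.
\end{lemma}

\begin{proof}
Let $k=(1,\mathbf n)$ be the tangent field. The function
$\mathbf x\cdot\mathbf n$ has no zero, since the ray through a zero would miss
the tube. We may assume it positive. Each ray then crosses the cylinder
$|\mathbf x|=2R$ once, transversally. The endpoint map
$(t,\mathbf x)\mapsto(t-\mathbf x\cdot\mathbf n,\mathbf n)$ from the cylinder
to $\scri$ is proper. A vector $v$ in the kernel of its differential has
$v\perp k$ and $\nabla_vk=0$. On $k^\perp/k$ the operator $\nabla k$ is
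multiplication by a nonzero complex number, so $v=0$. The map is therefore a
covering, and $\scri$ is simply connected.
\end{proof}

\section{One-sided extensions}\label{onesided}

Let $N$ be a regular shear-free congruence over $O$. Near a point with
$\zeta=0$, the functions $(\zeta,\omega_0)$ embed $N$ as a smooth hypersurface
$M\subset\C^2$, on which $\omega_1$ is a CR function. Suppose that $\omega_1$
extends holomorphically to one side of $M$. The extension is smooth up to $M$
\cite[Chapter VII]{BER}. Its graph is a complex surface bounded by $N$, as in
\cite{HS}, and $(u,\zeta)$ are local coordinates on it. So $L$ extends smoothly,
and holomorphically in $u$, to a {\em half-box}
$$\{(u,\zeta):(\Re u,\zeta)\in B,\ 0\le\pm\Im u<\delta\},$$
where $B\subset O$ is the product of an interval and a disc.

Let $O^\pm$ be the open set of points near which this happens with the sign
$\pm$, and put
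$$F=O\setminus(O^+\cup O^-).$$
At a point of $O^+\cap O^-$ the two extensions form one complex surface. Since
real-analytic CR functions on real-analytic hypersurfaces extend to both sides,
$O^+\cap O^-$ is precisely the set where $L$ is real-analytic.

We use two facts about a smooth CR function $f$ on a smooth hypersurface
$M\subset\C^2$.
\begin{enumerate}
\item[(a)] If no complex curve in $M$ passes through $p$, then $f$ extends
holomorphically to one side of $M$ at $p$ (Tr\'epreau \cite{Trepreau}).
\item[(b)] If $f$ extends to one side at some point of a connected complex
curve in $M$, then it extends to one side at every point of that curve
(Hanges and Treves \cite{HT}; see also \cite{Trepreau2,MP}).
\end{enumerate}

\begin{lemma}\label{cones}
Suppose that $O=\scri$. Then $F$ is a closed union of disjoint good cuts. If
$x$ is the vertex of one of them, then $\ell_x\subset N$ and $A=x$ on the cut.
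Each component of $\scri\setminus F$ is a band, bounded by at most two of these
cuts.
\end{lemma}

\begin{proof}
By (a) and (b), each $p\in F$ lies on a germ of complex curve contained in $F$.
The curve is tangent to $H$, so it is a graph $\omega=\omega(\zeta)$, and it
satisfies $\omega_0+\bar\zeta\omega_1=\bar\omega_0+\zeta\bar\omega_1$. Applying
$\dd_{\bar\zeta}^2$ shows that $\omega''=0$. Hence the curve lies on a line
$\ell_x$ with $x\in\MM$, and $A=x$ along it. The set $\{q\in F:A(q)=x\}$ is
thus open and closed in $\ell_x$, and so equals $\ell_x$.

Since $A$ is single-valued, distinct cuts of this kind are disjoint, and they
have the same order on every generator. A component of the complement is the
region between two consecutive cuts, or on one side of an extreme cut, or all
of $\scri$. It contains the good cut whose vertex is the midpoint of the two
vertices in the first case, and a time translate of the extreme cut in the
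second.
\end{proof}

From here through Lemma \ref{estimate}, $O$ is a band with $F=\emptyset$. After
a translation it contains the cut $S=\{u=0\}$. Two extensions of $L$ agree where
both are defined, by uniqueness in the variable $u$. Let
$W\subset\C\times\PP^1$ be the union of $O^+\cap O^-$ and the interiors of the
half-boxes, and let $Z\subset E$ be the graph of $L$ over $W$. Then $W$ is open
and $Z$ is a complex surface with $N\subset\bar Z$. The map $\zeta:Z\to\PP^1$ is
a submersion. Its fibres are connected, because each generator meets $O$ in an
interval covered by $O^+$ and $O^-$. In particular $Z$ is connected.

The cut $S$ can be pushed into $Z$, although the direction of the push may vary
from point to point. Deformations of this kind are standard in CR extension
theory \cite{MP}.

\begin{lemma}\label{push}
There are a real polynomial $\chi$ on $\PP^1=S^2\subset\R^3$, of degree $m$ say,
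and a number $\delta\ge2m\max|\chi|$ such that $W$ contains the compact set
$$K=\{(u,\zeta):|\Re u|\le\delta,\ \Im u=\chi(\zeta)\}.$$
\end{lemma}

\begin{proof}
The compact sets $S\setminus O^+$ and $S\setminus O^-$ are disjoint. Choose a
polynomial $\chi_1$ which is negative on the first and positive on the second.
By compactness there is $\delta>0$ such that the half-boxes cover the points
with $|\Re u|\le\delta$, $0\le\pm\Im u\le\delta$ and $\pm\chi_1(\zeta)\ge0$.
Take $\chi$ to be a small positive multiple of $\chi_1$.
\end{proof}

\section{Lines in the extension}\label{lines}

A line {\em lies locally} in a surface if the surface contains a nonempty open
subset of it. This section is devoted to the following result.

\begin{theorem}\label{many}
Uncountably many horizontal lines lie locally in $Z$.
\end{theorem}

Let $Z'\subset E$ be any complex surface which is the graph of a smooth function
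$L$ over an open set containing $K$. Denote by $q(a)$ its point over
$(u,\zeta)=(i\chi(a),a)$. In a frame centered at $a$, the surface near $q(a)$ is
a holomorphic graph
\begin{equation}\label{chart}
\omega_1=g(\zeta,\omega_0),\qquad |\zeta|<\kappa,\quad
|\omega_0-i\chi(a)|<\kappa .
\end{equation}
The function $g$ depends real-analytically on the frame. By compactness,
$\kappa$ and bounds for $g$ and its first derivatives can be chosen uniformly.

For $a\in\PP^1$ and $0<r<\infty$, parametrize the circle $|\zeta|=r$ about $a$
by $\zeta=rz$, $|z|=1$. On this circle $\chi=\sum_{|j|\le m}\chi_jz^j$. Put
$$h(z)=i\Bigl(\chi_0+2\sum_{j=1}^m\chi_jz^j\Bigr).$$
Then $\Im h=\chi$ and $|\Re h|\le\delta$. So there is a unique loop $c(a,r)$ in
$Z'$ with $\zeta=rz$ and $u=h(z)$. As a loop it is independent of the frame
centered at $a$, and it is real-analytic jointly in $z$, $r$ and the frame. By
\eqref{coords}, its components satisfy
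\begin{equation}\label{loop}
\omega_0+rz^{-1}\omega_1=(1+r^2)\,h(z).
\end{equation}
Define its moments by
$$\mu_k=\frac1{2\pi i}\oint_{|z|=1}\omega_0\,z^k\,dz,\qquad k\ge0 .$$
We say that the loop is {\em filled} if they all vanish. In that case $\omega_0$
extends holomorphically to $|\zeta|<r$, and by \eqref{loop} so does $\omega_1$.

In a local real-analytic choice of frame, the $\mu_k$ are real-analytic
functions of $(a,r)$. They extend holomorphically to a complex neighborhood
which does not depend on $k$. A change of frame $\zeta\mapsto e^{i\theta}\zeta$
leaves $\omega_0$ unchanged and multiplies $\mu_k$ by $e^{i(k+1)\theta}$. In
particular, $\mu_0$ transforms as a tangent vector to $\PP^1$ at $a$.

\begin{lemma}\label{small}
There is $r_0>0$ such that, near every $(a,r)$ with $r<r_0$, each $\mu_k$ is
the product of $\mu_0$ and a real-analytic function.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection of $L^2(S^1)$ onto the span of
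$z^{-1},z^{-2},\dots$. On the loop write $\omega_0=w_++w_-$ with
$w_-=\Pi\omega_0$. We have $\omega_0-i\chi(a)=O(r)$ in $C^1(S^1)$, so
$w_+-i\chi(a)$ and $w_-$ are uniformly $O(r)$. For small $r$ we may therefore
use \eqref{chart} to write
$$\omega_1=g(rz,w_+)+Gw_-,\qquad
G=\int_0^1g_{\omega_0}(rz,w_++tw_-)\,dt .$$
The first term is holomorphic in the disc. Let $f$ be its value at $z=0$.
Applying $\Pi$ to \eqref{loop} gives
$$(1+r\,\Pi z^{-1}G)\,w_-=-rf\,z^{-1}.$$
The function $G$ is uniformly bounded, and is a real-analytic function of
$(a,r)$ with values in $C(S^1)$. For small $r$ the operator on the left is
inverted by a Neumann series. Hence $\mu_k=-rfe_k$, where $e_k$ is the
coefficient of $z^{-k-1}$ in $(1+r\,\Pi z^{-1}G)^{-1}z^{-1}$. The $e_k$ are
real-analytic, and $e_0=1+O(r)$.
\end{proof}

\begin{lemma}\label{filled}
For every $r>0$ there is $a\in\PP^1$ such that $c(a,r)$ is filled.
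\end{lemma}

\begin{proof}
If all the moments vanish on an open subset of $\PP^1\times(0,\infty)$, then
they vanish everywhere by analytic continuation. Suppose that this is not so.

Near a point of $\PP^1\times(0,\infty)$, extend all the $\mu_k$ to a common
complex neighborhood. Form the divisor in which each irreducible hypersurface
has as its multiplicity the least of the orders of the $\mu_k$ along it. Let
$\phi$ be a local defining function of this divisor. At each point the germ of
$\phi$ is a greatest common divisor of the germs of the $\mu_k$. It is thus
determined up to a unit, whatever the frame. The quotients of these functions
$\phi$ are the transition functions of a complex line bundle $\mathcal L$ on
$\PP^1\times(0,\infty)$, and the $\phi$ themselves form a continuous section of
$\mathcal L$. At a zero of the section all the moments vanish.

For $r<r_0$, Lemma \ref{small} allows us to take $\phi=\mu_0$. The transition
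functions are then those of $T\PP^1$. So the restriction of $\mathcal L$ to
$\PP^1\times\{r\}$ is nontrivial for small $r$, and hence for every $r$. The
section must vanish somewhere on each of these spheres.
\end{proof}

\begin{lemma}\label{limit}
There are $b=[\pi_b]\in\PP^1$ and $Y\in\MM_\C$ such that $\ell_Y$ lies locally
in $Z'$ and
$$\pi_b^*\,Y=i\chi(b)\,\pi_b^* .$$
\end{lemma}

\begin{proof}
Take a filled loop $c(a,r)$ with $r$ large, and pass to a frame centered at the
antipode $b$ of $a$. The circle becomes $|\zeta|=\rho$ with $\rho=1/r$, and $h$
becomes a polynomial in $1/\zeta$. The loop bounds a holomorphic section of $E$
over $|\zeta|\ge\rho$, including $\infty$. We write this section as
$$\omega(\zeta)=Y\binom1\zeta+\beta(\zeta),\qquad\beta(\infty)=0 .$$
On the circle $h=i\chi(b)+O(\rho)$, and so $\omega=\omega(q(b))+O(\rho)$.
Comparing Fourier coefficients, we find that the first column of $Y$ is
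$\omega(q(b))+O(\rho)$ and that the second is $O(1)$. It follows that
$\beta=O(\rho)$ on the circle, and so on $|\zeta|\ge\rho$ by the maximum
principle. The coefficient of $\zeta$ in the identity
$(1+\rho^2)h=\omega_0+\rho^2\zeta^{-1}\omega_1$ gives $Y_{01}=0$.

These bounds provide $\kappa_1>0$, independent of $\rho$, such that
$(\zeta,\omega_0(\zeta))$ stays in a fixed compact part of the chart
\eqref{chart} at $q(b)$ for $\rho\le|\zeta|\le\kappa_1$. The holomorphic
function $\omega_1(\zeta)-g(\zeta,\omega_0(\zeta))$ vanishes on the inner
boundary of this annulus, and therefore throughout it. Now let $\rho\to0$ along
a sequence for which the frames and the matrices $Y$ converge. The limiting
line lies in $Z'$ over $0<|\zeta|<\kappa_1$, and it has $Y_{00}=i\chi(b)$ and
$Y_{01}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
For every sufficiently small $X\in\MM_\C$, the image of $Z$ under
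$\omega\mapsto\omega-X\pi$ is a graph over an open set containing $K$. Apply
Lemma \ref{limit} to it and translate back. We obtain a line $\ell_Y$ lying
locally in $Z$, and a point $b$, with
$$\pi_b^*(Y-X)=i\chi(b)\pi_b^* .$$
For fixed $Y$ and $b$, the solutions $X$ form an affine space of real dimension
$4$. For fixed $Y$ they thus lie in the smooth image of a $6$-manifold, which
has measure zero in $\MM_\C=\R^8$. Countably many $Y$ cannot account for all
small $X$.
\end{proof}

\section{The worldline of an analytic congruence}

We now organize the lines into a family. The topology of $Z$ will keep them
from becoming vertical, so that the worldline has no poles.

\begin{theorem}\label{ruling}
There are a connected Riemann surface $\Sigma$, a holomorphic immersion
$\xi:\Sigma\to\MM_\C$ and a holomorphic map $\tau:Z\to\Sigma$, with
$\dd_u\tau\ne0$, such that $\omega=\xi(\tau)\pi$ on $Z$. The fibres of $\tau$
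are open subsets of the lines $\ell_{\xi(\tau)}$.
\end{theorem}

\begin{proof}
Let $S'\subset Z$ be the sphere $u=i\chi(\zeta)$, oriented by $\zeta$. All
degrees below are taken on $S'$. The vertical bundle $T_v=\ker d\zeta$ of $Z$
is topologically trivialized by $\dd_u$. Hence
\begin{equation}\label{degrees}
\deg\OO(1)=1,\qquad\deg TZ=2,\qquad S'\cdot S'=0 .
\end{equation}
It follows that $Z$ does not lie in a plane, where $\deg TZ$ would be $3$. Nor
does it lie in a quadric cone. Being smooth it would avoid the vertex, and away
from the vertex $\OO(1)$ is the square of a line bundle. As $Z$ is connected, no
open subset of it lies in such a surface either.

\smallskip
{\em The surface is ruled.} Let $\mathcal R\subset\PP(TZ)$ be the set of
tangent directions for which the germ of the corresponding line is contained in
$Z$. It is a closed analytic set, with finite fibres over $Z$ because $Z$ is
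not planar. It has countably many irreducible components, and a component of
dimension one accounts for at most one line. By Theorem \ref{many} some
component has dimension two, and this component maps onto $Z$.

If two lines pass through the generic point, then $Z$ is locally doubly ruled.
It then lies in a quadric, namely one through three lines of one family. The
quadric is smooth, and each of its rulings is a section of $\PP(TZ)$. Otherwise
the two-dimensional component maps finitely and bimeromorphically onto the
manifold $Z$, and it too is a holomorphic section.

In either case we have a holomorphic map $\lambda$ from $Z$ to the Grassmannian
of lines, with $z\in\lambda(z)$ and with $\lambda$ constant along $\lambda(z)$
near $z$. Differentiating the relation $z\in\lambda(z)$ shows that the kernel
of $d\lambda$ is exactly the tangent to $\lambda(z)$. So $\lambda$ has constant
rank one. Let $\Sigma$ be the Riemann surface of germs of its local images.
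Then $\lambda=\xi\circ\tau$, where $\tau:Z\to\Sigma$ is a submersion and $\xi$
is an immersion into the Grassmannian.

\smallskip
{\em No line of the ruling is vertical.} Put $d=\deg\tau^*T\Sigma$. The
restriction of $d\tau$ to $T_v$ is a holomorphic section of
$T_v^*\otimes\tau^*T\Sigma$, a bundle of degree $d$. It vanishes exactly where
$\lambda$ is vertical. If it vanishes at one point, then $\tau$ is constant on
the fibre of $\zeta$ through that point, since the fibre is connected. If it
vanishes identically, then $\tau^*T\Sigma\cong\zeta^*T\PP^1$ and $d=2$.
Otherwise its divisor is a sum of fibres, each of which meets $S'$ once,
positively. Thus $d\ge0$, and it suffices to prove that $d=0$.

Suppose first that $Z$ lies in a smooth quadric, and let $(n_1,n_2)$ be the
bidegree of $S'$. By \eqref{degrees}, $2n_1n_2=0$. We choose the ruling whose
projection to $\PP^1$ has degree zero on $S'$, and then $d=0$.

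Suppose next that $Z$ lies in no quadric, and that $d>0$. Then $\tau(S')$ is a
nonzero spherical class in $H_2(\Sigma)$. So $\Sigma=\PP^1$ and $d=2n$, where
$n>0$ is the degree of $\tau|_{S'}$. Let $V\to\Sigma$ be the bundle of
$2$-planes in $\C^4$ defined by $\xi$, and let $-e$ be its degree on $\Sigma$.
We have
$$\ker d\tau=\operatorname{Hom}\bigl(\OO(-1),\,\tau^*V/\OO(-1)\bigr),$$
which has degree $2-en$. Therefore $2=\deg TZ=2-en+2n$, and $e=2$. The lines
then sweep out a surface of degree at most two containing $Z$, a contradiction.

All the lines are now horizontal. This means that $\xi$ takes values in
$\MM_\C$ and that $\dd_u\tau\ne0$.
\end{proof}

If $L$ is real-analytic, then $O^+=O^-=O$ and $N\subset Z$. Restricting $\tau$
to $N$ gives the first of our two main results.

\begin{theorem}\label{analytic}
Every real-analytic regular shear-free congruence over a band $O$ is generated
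by a complex worldline. That is, there are a holomorphic immersion
$\xi:\Sigma\to\MM_\C$ of a Riemann surface and a real-analytic CR map
$\tau:O\to\Sigma$, with $\dd_u\tau\ne0$, such that \eqref{newman} holds
throughout $O$.
\end{theorem}

\section{The worldline of a smooth congruence}

We continue to assume that $F=\emptyset$, and put $X=\xi\circ\tau$ on $Z$.
Differentiate $\omega_1=\zeta u+L$ along the line $\ell_X$. At $\zeta=0$ this
gives
\begin{equation}\label{entries}
X_{00}=u,\qquad X_{10}=L,\qquad X_{11}=u+L_\zeta+X_{01}L_u .
\end{equation}

\begin{lemma}\label{boundary}
The map $X$ extends continuously to $Z\cup N$. If $p\in O^\pm\setminus O^\mp$,
then $X(p)=A(p)$ and $\pm T(p)\le0$.
\end{lemma}

\begin{proof}
Points of $O^+\cap O^-$ already belong to $Z$. By symmetry we may take
$p\in O^+\setminus O^-$. Choose a neighborhood $\mathcal B$ of $p$ in $E$ such
that $Z^+=Z\cap\mathcal B\cap E^+$ is the graph over the interior of a half-box
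and is closed in $\mathcal B\cap E^+$. A line meets $E^+$ in a round disc, which
may be degenerate, and two round discs in a sphere have connected intersection.
The identity theorem therefore gives the following.
\begin{enumerate}
\item[($*$)] If $z\in Z^+$, and $\Delta\subset\ell_{X(z)}\cap\mathcal B$ is a
round disc containing $z$, then $\Delta\cap E^+\subset Z^+$ and $\tau$ is
constant on $\Delta\cap E^+$.
\end{enumerate}
Let $z_n\in Z^+$ tend to $p$, and suppose that the lines $\ell_{X(z_n)}$
converge to a line $\ell$. Then $\ell$ is tangent to $\overline{Z^+}$ at $p$.
We claim that $\ell$ does not meet $E^+$.

Suppose that it does. Take a small disc in $\ell$ about $p$, and a point
$z'\in E^+$ of this disc. Applying ($*$) at $z_n$ and passing to the limit, we
get $z'\in Z^+$ and $\ell=\ell_{\xi(s_0)}$, where $s_0=\tau(z')$. Let
$\Phi(s,\zeta)$ be the point of $\ell_{\xi(s)}$ over $\zeta$. For $s$ near $s_0$
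this line passes through a point of $Z^+$ near $z'$ at which $\tau=s$. So, by
($*$), for $(s,\zeta)$ near $(s_0,\zeta(p))$,
$$\Phi(s,\zeta)\in E^+\quad\Longrightarrow\quad
\Phi(s,\zeta)\in Z^+\ \text{ and }\ \tau(\Phi(s,\zeta))=s .$$
Consider the holomorphic function $v(s)=u(\Phi(s,\zeta(p)))$, which is real at
$s_0$. Since $Z^+$ is a graph, $v$ is injective on $\{\Im v>0\}$ near $s_0$.
Hence either $v'(s_0)\ne0$ or $v$ is constant.

If $v'(s_0)\ne0$, then $\Phi$ parametrizes a complex surface which is a graph
over a full neighborhood of $(u(p),\zeta(p))$ and agrees with $Z^+$ on the upper
side. This contradicts $p\notin O^-$. If $v$ is constant, then
$\Phi(s,\zeta(p))$ lies in $Q$, on a line which meets $E^+$. It is thus a limit
of points of $Z^+$, and so it equals $p$. All the lines $\ell_{\xi(s)}$ are then
tangent to $\overline{Z^+}$ at $p$. They are coplanar, which was excluded in the
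proof of Theorem \ref{ruling}. The claim follows.

So $\Im u\le0$ on $\ell$, with equality at $p$, and $\ell$ is tangent to $Q$.
Being tangent to $\overline{Z^+}$ as well, it is tangent to $N$. Therefore
$\ell=\ell_{A(p)}$, and $T(p)\le0$ by \eqref{A}. The Grassmannian is compact, so
$X(z)\to A(p)$ as $z\to p$ in $Z^+$. Thus $X$ has a limit from $Z^+$ at every
point of $N$ near $p$, and these limits define a continuous extension.
\end{proof}

The next estimate controls the worldline as it approaches a real light cone.

\begin{lemma}\label{estimate}
There is an absolute constant $C$ such that
$$\max_S|X|\le C\bigl(1+\max_S|L_u|\bigr)\,\|L\|_{C^1(S)} .$$
\end{lemma}

\begin{proof}
Center the frame at a point $p\in S$ where $|X|$ is largest. By
\eqref{entries}, it is enough to show that $|X_{01}|=|L|$ at $p$. If
$p\notin Z$, this follows from $X(p)=A(p)$. If $p\in Z$, differentiate the
identity $\pi^*\xi(\tau)\pi=0$ along $S$. At $p$ we obtain
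$$\xi'_{00}\,d\tau+X_{01}\,d\zeta+L\,d\bar\zeta=0 .$$
If $|X_{01}|\ne|L|$, then $\tau|_S$ is a local diffeomorphism at $p$. But then
$|\xi|^2$ has a local maximum at $\tau(p)$, which is impossible for a
holomorphic immersion.
\end{proof}

We can now describe all smooth congruences that are regular over $\scri$. By
Lemma \ref{tube}, these include the congruences issuing from a bounded source.

\begin{theorem}\label{smooth}
Let $N$ be a smooth regular shear-free congruence over $\scri$. There is a
continuous map $X:\scri\to\MM_\C$, with $\omega=X\pi$ on $N$, which has the
following properties.
\begin{enumerate}
\item The closed set $F$ is a disjoint union of good cuts, and on each of them
$X$ is the real vertex of the cut.
\item For each component $O$ of $\scri\setminus F$ there are a complex worldline
$\xi:\Sigma\to\MM_\C$ and a holomorphic submersion $\tau$, from the extension
$Z$ of $N|_O$ to $\Sigma$, such that $X|_O$ is the boundary value of
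$\xi\circ\tau$. In particular $X(O)\subset\overline{\xi(\Sigma)}$.
\item Near each point where $(\Im X)\pi\ne0$, the congruence is real-analytic
and is given by \eqref{newman}. These points are dense in the set where the
rotation is nonzero.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $X=A$ on $F$. On each component of the complement, define $X$ by Theorem
\ref{ruling} and Lemma \ref{boundary}. With Lemma \ref{cones}, this gives (1)
and (2).

It is clear that $X|_F$ is continuous. Let $p_n\notin F$ tend to a point of a
cut in $F$, with vertex $x$. After passing to a subsequence, there are two
cases. Either the $p_n$ lie in one component, which is bounded by this cut. Or
they lie in distinct components, both of whose bounding vertices tend to $x$. In
each case, linear interpolation of vertices gives points $x_n\to x$ of $\MM$
such that the good cut of $x_n$ passes through $p_n$ and lies in its component.
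Since $\ell_x\subset N$, the restriction of $L-L_{x_n}$ to this cut tends to
zero in $C^1$. Lemma \ref{estimate}, applied after translation by $x_n$, shows
that $X(p_n)-x_n\to0$. So $X$ is continuous.

At a point outside the surfaces $Z$ we have $X=A$, and so $(\Im X)\pi=0$ by
\eqref{A}. This proves the first part of (3). For the second part, suppose that
$(\Im X)\pi=0$ and $T\ne0$ at $p$. Then $p\notin F$. In a frame centered at $p$
we have $X_{01}=\bar L$, so $X(p)=A(p)$ by \eqref{entries}, and
$\Im X(p)=\diag(0,T)$. By symmetry assume that $T<0$. Then $p\in O^+$ by Lemma
\ref{boundary}. For $z\in Z^+$ close to $p$, the matrix $\Im X(z)$ is close to
$\diag(0,T)$ and has a positive eigenvalue. It is therefore invertible, and
$\ell_{X(z)}\cap E^+$ is a small disc near $p$. By ($*$) the boundary of this
disc lies in $N$, and $X=X(z)$ along it. At these points $(\Im X)\pi\ne0$.
\end{proof}

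\section{Non-analytic congruences and Bondi shear}

We close with three examples which mark the limits of the theorems. The first
shows that boundary values cannot be avoided in Theorem \ref{smooth}. Like the
local example of \cite{HS}, it uses a complex surface that exists on one side
only.

\begin{eg}\label{nonanalytic}
Let $f(\tau)=c\sum_{j\ge0}\exp(i2^j\tau-2^{j/2})$ on $\Im\tau\ge0$, with $c>0$
so small that $|f|,|f'|\le1/2$. This function is smooth up to the real axis,
which is its natural boundary by Hadamard's gap theorem. Take
$$\xi(\tau)=\diag\bigl(\tau,\ \tau-i+f(\tau)\bigr).$$
The first equation of \eqref{newman} reads
$\tau=u+(i-f(\tau))|\zeta|^2/P$. The right side is a contraction of the closed
upper half-plane, so there is a unique solution $\tau$, which is smooth on
$\scri$. We obtain the regular congruence
$$L=\zeta\,(f(\tau)-i)/P .$$
Where $\zeta\ne0$ it lies in a complex surface, so \eqref{sf} holds there, and
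by continuity everywhere. On the generator $\zeta=0$ we have $L=0$ and
$L_\zeta=f(u)-i$. At every point of this generator the congruence rotates and is
not analytic.
\end{eg}

The second example shows that Theorem \ref{analytic} is false for smooth
congruences, so that $\scri$ cannot be replaced by a band in Theorem
\ref{smooth}.

\begin{eg}\label{slab}
Let $D$ be the rhombus $2|\Im\tau|<\frac12-|\Re\tau|$. The function
$\exp(-1/(1-4\tau^2))$ vanishes to infinite order at $\pm\frac12$ in slightly
wider sectors. It therefore extends from $D$ to a smooth function $\psi$ on
$\C$, with compact support in $|\Re\tau|\le\frac12$. For small $\eta>0$ put
$$\omega_0=\tau+1+\eta\,\psi(\tau)\zeta^2,\qquad\omega_1=(\tau-1)\zeta .$$
By \eqref{coords},
$$\tau=u-(1-|\zeta|^2)/P-\eta\,\psi(\tau)\zeta^2/P .$$
On the band $|u|<\frac14$ this equation has a unique solution, by contraction.
The solution is smooth, because $\psi(\tau)=0$ near $\zeta=\infty$. Moreover
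$$|\Im\tau|\le\eta|\psi(\tau)|\le C\eta\,(\tfrac12-|\Re\tau|)_+ ,$$
so either $\tau\in D$, or $\tau$ is real and $|\tau|\ge\frac12$. Where
$\tau\in D$, the resulting section of $Q$ lies in a complex surface. Where
$|\tau|>\frac12$, it consists of pieces of real light cones. It is thus a smooth
regular shear-free congruence over the band.

No horizontal line lies locally in the surface over $D$. Indeed, on such a line
$\tau=1+X_{11}+X_{10}/\zeta$. If $X_{10}\ne0$, the formula for $\omega_0$ would
make $\psi$ rational on $D$. If $X_{10}=0$, it would make $\zeta^2$ an affine
function of $\zeta$. On the open set where $\tau\in D$, the congruence is
therefore not generated by a worldline, even locally.
\end{eg}

In an asymptotically flat space-time, the right side of \eqref{sf} is replaced
by the Bondi shear $\sigma$. A worldline in Newman's $\mathcal H$-space
generates $L$ through complex cuts $u=G(\tau,\zeta)$, which are smooth on the
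whole sphere and satisfy $P\dd_{\bar\zeta}G=L(G,\zeta)$; see \cite{ANK}. The
last example shows that such cuts need not exist when $\sigma$ is large.

\begin{eg}\label{curved}
The function $L=-(1-\zeta u)^2/P$ is regular and real-analytic on $\scri$, since
$PL$ is quadratic in $\zeta$, and it is entire in $u$. It is asymptotically
shear-free for $\sigma=-2\zeta(1-\zeta u)^3/P^2$. Suppose that a smooth function
$G:\PP^1\to\C$ satisfied $P\dd_{\bar\zeta}G=L(G,\zeta)$. Then
$$\alpha=(G+\bar\zeta)/P,\qquad\beta=1-\zeta G$$
would be smooth sections of $\OO(-1)$ and $\OO(1)$ with no common zero, and
$$\beta\,\dd_{\bar\zeta}\alpha-\alpha\,\dd_{\bar\zeta}\beta
=\dd_{\bar\zeta}G+(1-\zeta G)^2/P^2=0 .$$
So $(\alpha,\beta)$ would span a holomorphic line subbundle of degree zero in
$\OO(-1)\oplus\OO(1)$. A subbundle of degree zero has no nonzero map to
$\OO(-1)$, and so would equal $\OO(1)$. This is a contradiction.
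\end{eg}

\begin{thebibliography}{99}

\bibitem{AN} T.~M. Adamo and E.~T. Newman, {\em The real meaning of complex
Minkowski-space world-lines}, Class. Quantum Grav. 27 (2010); arXiv:0911.4205.

\bibitem{ANK} T.~M. Adamo, E.~T. Newman and C.~Kozameh, {\em Null geodesic
congruences, asymptotically-flat spacetimes and their physical interpretation},
Living Rev. Relativ. 15 (2012); arXiv:0906.2155.

\bibitem{Agranovsky} M.~Agranovsky, {\em Propagation of boundary CR foliations
and Morera type theorems for manifolds with attached analytic discs}, Adv. Math.
211 (2007), 284--326.

\bibitem{BE} P.~Baird and M.~Eastwood, {\em CR geometry and conformal
foliations}, Ann. Global Anal. Geom. 44 (2013), 73--90.

\bibitem{BER} M.~S. Baouendi, P.~Ebenfelt and L.~P. Rothschild, {\em Real
submanifolds in complex space and their mappings}, Princeton University Press,
1999.

\bibitem{Chirka} E.~M. Chirka, {\em The generalized Hartogs lemma and the
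nonlinear $\bar\partial$-equation} (Russian), Complex analysis in contemporary
mathematics, FAZIS, Moscow, 2001.

\bibitem{HT} N.~Hanges and F.~Treves, {\em Propagation of holomorphic
extendability of CR functions}, Math. Ann. 263 (1983), 157--177.

\bibitem{HS} J.~E. Holland and G.~Sparling, {\em Null electromagnetic fields and
relative CR embeddings}, arXiv:math-ph/0110041.

\bibitem{IS} S.~Ivashkovich and V.~Shevchishin, {\em Structure of the moduli
space in a neighborhood of a cusp-curve and meromorphic hulls}, Invent. Math.
136 (1999), 571--602.

\bibitem{KNS} C.~Kozameh, E.~T. Newman and G.~Silva-Ortigoza, {\em The geometry
of regular shear-free null geodesic congruences, CR functions and their
application to the flat-space Maxwell equations}, arXiv:0706.2318.

\bibitem{MP} J.~Merker and E.~Porten, {\em Holomorphic extension of CR
functions, envelopes of holomorphy, and removable singularities}, Int. Math.
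Res. Surv. (2006); arXiv:math/0701531.

\bibitem{Newman} E.~T. Newman, {\em Maxwell fields and shear-free null geodesic
congruences}, Class. Quantum Grav. 21 (2004), 3197--3221; arXiv:gr-qc/0402056.

\bibitem{Penrose} R.~Penrose, {\em Twistor algebra}, J. Math. Phys. 8 (1967),
345--366.

\bibitem{Trepreau} J.-M. Tr\'epreau, {\em Sur le prolongement holomorphe des
fonctions CR d\'efinies sur une hypersurface r\'eelle de classe $C^2$ dans
$\C^n$}, Invent. Math. 83 (1986), 583--592.

\bibitem{Trepreau2} J.-M. Tr\'epreau, {\em Sur la propagation des singularit\'es
dans les vari\'et\'es CR}, Bull. Soc. Math. France 118 (1990), 403--450.

\end{thebibliography}
\end{document}
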